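\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\cE{\mathcal E}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\X{\mathbf X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Blow-up for NLS with spatial white noise]{Finite time blow-up for the focusing $2d$ NLS with white noise potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing NLS on $\T^2$ with a white noise potential and nonlinearity $|u|^pu$. For $2<p<1+\sqrt5$, which includes the quartic equation, we prove that almost surely every solution whose energy is negative enough in terms of its mass blows up in finite time. No symmetry or localization is assumed. For $p=2$ the same statement is almost surely false. The proof rests on a virial functional with an unbounded, solution dependent weight and a paraproduct correction.
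\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove that singularities form in the focusing counterpart of the equation whose global dynamics was built by Tzvetkov and Visciglia in \cite{TV2}. We consider
\begin{equation}\label{NLSwhite}
i\partial_t u+\Delta u+\xi u+|u|^pu=0,\quad u(0,x)=u_0(x),\quad x\in\T^2=(\R/2\pi\Z)^2,
\end{equation}
where $p\ge 2$ and $\xi$ is the spatial white noise
$$
\xi(x,\omega)=\sum_{n\in\Z^2\setminus\{0\}}g_n(\omega)e^{in\cdot x}.
$$
The $g_n$ are standard complex Gaussians, independent except for the relation $g_{-n}=\overline{g_n}$.

With the defocusing sign, global solutions were obtained in \cite{DW} for $p=2$, in \cite{TV1} for $p\le3$ and in \cite{TV2} for every $p$. An approach through the Anderson Hamiltonian is developed in \cite{GUZ,Z,MZ}, and the whole space is treated in \cite{DLTV,MZ2}. With the focusing sign one knows small global solutions \cite{DW} and standing waves \cite{ZD}. As far as we are aware, no solution of \eqref{NLSwhite} was known to blow up. The blow-up theorem of \cite{dBD} concerns a noise which is white in time and correlated in space.

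On $\R^d$ and without potential, negative energy forces blow-up for data of finite variance \cite{G} and for radial data \cite{OT}. For general data only a blow-up or grow-up alternative was available \cite{HR,DWZ} until the recent papers \cite{Y,Y2}, which prove finite time blow-up when the critical Sobolev index lies in $(0,1/2]$. All these arguments use a virial identity. In \eqref{NLSwhite} the virial identity for a vector field $\X$ contains the force $\int\X\cdot\nabla\xi\,|u|^2$. At frequency $N$ the uniform norm of $\nabla\xi$ is of order $N^2\sqrt{\log N}$, so this force can exceed the kinetic energy by an unbounded factor, however small $\X$ is. It is therefore not a perturbation of the known arguments.

We give a meaning to \eqref{NLSwhite} through the transform of Hairer and Labb\'e \cite{HL}. Let $Y=\Delta^{-1}\xi$, let $\xi_N,Y_N$ be smooth Fourier truncations of $\xi,Y$ at a dyadic frequency $N$, and set
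$$
c_N=\E|\nabla Y_N|^2,\qquad Z_N=|\nabla Y_N|^2-c_N,\qquad H_N=-\Delta-\xi_N+c_N+\Lambda .
$$
The large random constant $\Lambda$ makes $H_N$ positive and only changes the phase of the solutions. The quadratic form of $H_N$ is
\begin{equation}\label{form}
\|u\|_{\cE_N}^2=\int_{\T^2} e^{-2Y_N}|\nabla v|^2-\langle Z_N,e^{-2Y_N}|v|^2\rangle+\Lambda\|u\|_{L^2}^2,\qquad v=e^{Y_N}u .
\end{equation}
This expression still makes sense for $N=\infty$, with $Y_\infty=Y$ and $Z_\infty=\lim Z_N$. It defines the Anderson Hamiltonian $H=H_\infty$, whose form domain is the energy space $\cE=\cE_\infty=e^{-Y}H^1$. The renormalized version of \eqref{NLSwhite} is
\begin{equation}\label{NLS}
i\partial_tu=Hu-f(u),\qquad f(u)=|u|^pu,
\end{equation}
and its energy is
$$
E(u)=\frac12\|u\|_\cE^2-\frac1{p+2}U(u),\qquad U(u)=\int_{\T^2}|u|^{p+2}.
$$

A \emph{solution} on a time interval is a function in $L^\infty_{loc}(\cE)\cap C(L^2)$ satisfying \eqref{NLS} in $\cE^*$. Its mass $\|u\|_{L^2}^2$ is constant. A \emph{maximal solution with datum} $u_0\in\cE$ is a solution on $[0,T^*)$ with $u(0)=u_0$ and $E(u(t))\le E(u_0)$ that admits no extension with these properties. Maximal solutions exist by Proposition \ref{slow}. Our results hold for all of them, so uniqueness (for which see \cite{Z,MZ}) plays no role. Our main result is the following.

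\begin{theorem}\label{blowup}
There is an event $\Sigma$ of probability one such that for every $\omega\in\Sigma$, $2<p<1+\sqrt5$ and $M>0$ there are $E_*,C>0$ with the following property. If
$$
u_0\in\cE,\qquad \|u_0\|_{L^2}^2\le M,\qquad E(u_0)\le-E_*,
$$
then every maximal solution with datum $u_0$ satisfies
$$
T^*\le C|E(u_0)|^{-1/2},\qquad \lim_{t\to T^*}\|u(t)\|_\cE=\infty .
$$
\end{theorem}

For instance, let $0\ne\phi\in C_c^\infty(\R^2)$ and $u_0=e^{-Y}\lambda\phi(\lambda x)$. These data are well prepared in the sense of \cite{TV2}, their mass is bounded, and $E(u_0)\le C\lambda^2-c\lambda^p$. Hence for large $\lambda$ a whole neighborhood of $u_0$ in $\cE$ blows up. The theorem also holds for the regularized operators $H_N$, with constants independent of $N$ (Remark \ref{uniform}).

Theorem \ref{blowup} is a consequence of the next a priori bound, which is valid at all energies.

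\begin{theorem}\label{main}
Let $\omega\in\Sigma$, $2<p<1+\sqrt5$ and $M,E_0\ge0$. There is $C>0$ such that every solution on an interval $[0,T]$ with mass at most $M$ and $\sup_tE(u(t))\le E_0$ satisfies
$$
\min_{t\in[0,T]}U(u(t))\le C(1+T^{-2}).
$$
\end{theorem}

In particular no maximal solution with $T^*=\infty$ has $\|u(t)\|_\cE\to\infty$, and every maximal solution with $T^*<\infty$ has $\liminf_{t\to T^*}(T^*-t)\|u(t)\|_\cE<\infty$.

The condition $p>2$ cannot be relaxed. Let $Q$ be the positive radial $H^1(\R^2)$ solution of $-\Delta Q+Q=Q^3$, and let $M_c=\|Q\|_{L^2(\R^2)}^2$.

\begin{theorem}\label{cubic}
Let $p=2$. Almost surely, every maximal solution of mass less than $M_c$ is global and bounded in $\cE$, and the energy is unbounded from below on the set of data of mass less than $M_c$.
\end{theorem}

By contrast, the upper bound $1+\sqrt5$ comes from the method. We prove nothing for $p\ge1+\sqrt5$, and we leave open whether the cubic equation has any blow-up solution.

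Let us describe the proof of Theorem \ref{main}. Suppose that $K=U(u(t))$ is large. There are three steps.

First, we build from the solution a bounded vector field whose derivative has size $(\log K)^\gamma$ where the mass concentrates. It improves the usual virial gain $-K$ to $-K(\log K)^\gamma$. Since this weight is unbounded, the kinetic and the potential energy no longer see the same weight. An average over all directions keeps the mismatch below the margin given by $p>2$, provided that
\begin{equation}\label{gamma}
p\Big(\frac{4-p}2\Big)^\gamma>2 .
\end{equation}
Second, a paraproduct correction reduces the force of the noise to $O(K\sqrt{\log K})$. The square root comes from a square function estimate, and it is essential: for $2<p<4$, condition \eqref{gamma} never allows $\gamma=1$, while it allows some $\gamma>1/2$ exactly when $p<1+\sqrt5$. Third, we regularize the noise at a frequency which is a power of $K$, and change this frequency as $K$ evolves.

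The papers \cite{Y,Y2} rely on a slope constrained projection and a logarithmic averaging. Our one dimensional construction uses these two devices, and we claim no novelty for them. It can be seen as a truncation of the bilinear virial identity of \cite{PV}. The correction is in the spirit of the modified energies of \cite{TV1} and of the paracontrolled ansatz of \cite{GUZ}. Paying for logarithmic losses with polynomial convergence is an idea of \cite{DW,TV1,TV2}.

\medskip
\noindent{\bf Notations.} Unless stated otherwise, norms and integrals are over $\T^2$, $\|\cdot\|_r$ is the $L^r$ norm and $\cC^s=B^s_{\infty,\infty}$. Repeated coordinate indices are summed. Fix a smooth radial $0\le\varphi\le1$, equal to $1$ on $|k|\le1$ and to $0$ on $|k|\ge2$. For $L\in2^\Z$ put $S_L=\varphi(D/L)$ and $P_L=S_L-S_{L/2}$. Thus $\xi_N=S_N\xi$, $Y_N=S_NY$, and
$$
\nabla Y_N=\sum_{L\le N}b_L,\qquad b_L=\nabla P_LY,
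$$
where sums run over dyadic $L\ge1$. We write $\cM$ for the uncentered maximal operator. Constants $c,C$ may depend on $\omega,p,M,E_0$. The parameter $K$ is always assumed larger than a constant $K_*$ with the same dependence, and $\ell=\log K$. Throughout, $2\le p<4$.

\section{Preliminary facts}

We begin with the two properties of the noise that will be used.

\begin{prop}\label{noise}
On an event $\Sigma$ of probability one, $Z_N$ has a limit $Z_\infty$ in $\cC^{-1/4}$, and for all dyadic $N\ge2$,
\begin{equation}\label{rate}
\|Y_N-Y\|_{\cC^{1/2}}+\|Z_N-Z_\infty\|_{\cC^{-1/4}}\le CN^{-1/8},
\end{equation}
\begin{equation}\label{square}
\Big\|\Big(\sum_{L\le N}\sum_{k=0}^2L^{-2k}|\nabla^kb_L|^2\Big)^{1/2}\Big\|_\infty\le C\sqrt{\log N}.
\end{equation}
In particular $\|\nabla Y_N\|_\infty\le C\log N$ and $\|\xi_N\|_\infty\le CN\log N$.
\end{prop}

\begin{proof}
Let $\mathcal G(x)$ be the vector whose Euclidean norm appears in \eqref{square}. Each of its $O(\log N)$ components is a linear form in the $g_n$ with $|n|\sim L$, with coefficients $O(1/L)$. These annuli have bounded overlap. Hence $(g_n)\mapsto\mathcal G(x)$ has operator norm $O(1)$ on $\ell^2$, and $\E|\mathcal G(x)|^2\le C\log N$. By Gaussian concentration, $|\mathcal G(x)|\le C\sqrt{\log N}$ outside an event of probability $N^{-3}$, for a large deterministic $C$. By Bernstein's inequality, $\sup|\mathcal G|$ is at most twice the maximum on a grid of $O(N^2)$ points. The Borel--Cantelli lemma gives \eqref{square}, which implies the bound on $Y_N-Y$.

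The bound on $Z_N$ is standard \cite{HL,DW}. Wick's formula gives
\begin{align*}
\E|P_L(Z_{2N}-Z_N)(x)|^2&\le C\sum_{|n|\le2L}\ \sum_{\max(|k|,|n-k|)\ge N}\langle k\rangle^{-2}\langle n-k\rangle^{-2}\\
&\le C\min(L/N,1)^2\log^2(2L),
\end{align*}
and likewise for the mean value, with $L=1$. One concludes by hypercontractivity, Besov embedding and the Borel--Cantelli lemma.
\end{proof}

From now on $\omega\in\Sigma$ is fixed.

\begin{prop}\label{forms}
If $\Lambda$ is large, the following holds uniformly in $N\le\infty$. With $v=e^{Y_N}u$ we have $\|u\|_2\le\|u\|_{\cE_N}$, $\|u\|_{\cE_N}\sim\|v\|_{H^1}$, and
\begin{equation}\label{kin}
\int e^{-2Y_N}|\nabla v|^2\le\|u\|_{\cE_N}^2+C\|u\|_2\|u\|_{\cE_N}.
\end{equation}
For $v\in H^1$,
\begin{equation}\label{formdiff}
\big|\|e^{-Y_N}v\|_{\cE_N}^2-\|e^{-Y}v\|_\cE^2\big|\le CN^{-1/8}\|v\|_{H^1}^2 .
\end{equation}
For $\mu\ge1$, the operators $R_N=\mu(\mu+H_N)^{-1}$ satisfy
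\begin{equation}\label{resolvent}
\|R_N-R_\infty\|_{L^2\to L^2}\le C\mu^2N^{-1/8}.
\end{equation}
\end{prop}

\begin{proof}
The product is continuous from $\cC^{-1/4}\times\cC^{1/2}$ to $\cC^{-1/4}\subset(W^{1,1})^*$, and $\||v|^2\|_{W^{1,1}}\le C\|v\|_2\|v\|_{H^1}$. Together with \eqref{form} and \eqref{rate}, this proves everything up to \eqref{formdiff}. Next,
$$
(\mu+H_N)^{-1}=e^{-Y_N}\mathcal L_N^{-1}e^{-Y_N},
$$
where $\mathcal L_N:H^1\to H^{-1}$ is given by the form $\|e^{-Y_N}v\|_{\cE_N}^2+\mu\|e^{-Y_N}v\|_2^2$. We have $\|\mathcal L_N^{-1}\|\le C$ and $\|\mathcal L_N-\mathcal L_\infty\|\le C\mu N^{-1/8}$, and \eqref{resolvent} follows.
\end{proof}

In particular $\cE_N$ embeds compactly in $L^r$ for $r<\infty$, with norm bounded uniformly in $N$. Thus $U(u(t))$ and $f(u(t))\in L^2$ are continuous in time for every solution.

\begin{prop}\label{slow}
Let $u$ be a solution on an interval, with $E(u(t))\le E_0$ and $U(u(t_0))\le K$. Then
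\begin{equation}\label{slowvar}
|U(u(t))-U(u(t_0))|\le1\quad\text{whenever } |t-t_0|\le K^{-8}.
\end{equation}
Every $u_0\in\cE$ is the datum of a maximal solution. If a maximal solution has $T^*<\infty$, then $\|u(t)\|_\cE\to\infty$ as $t\to T^*$.
\end{prop}

\begin{proof}
As long as $U\le K+2$, the energy bound gives $\|u\|_\cE^2\le K$, and then $\|\partial_tu\|_{\cE^*}\le CK^{(p+1)/2}$. Therefore $\|u(t)-u(t_0)\|_2^2\le CK^{(p+2)/2}|t-t_0|$ and
$$
|U(u(t))-U(u(t_0))|\le CK^{(p+1)/2}\|u(t)-u(t_0)\|_2\le CK^{(3p+4)/4}|t-t_0|^{1/2}.
$$
Since $p<4$, a continuity argument gives \eqref{slowvar}.

The Galerkin approximations built on the eigenfunctions of $H$ conserve mass and energy, and the same argument applies to them. For a suitable $K$ they are bounded in $L^\infty(\cE)\cap W^{1,\infty}(\cE^*)$ on $[0,K^{-8}]$. A subsequence converges in $C(L^r)$, $r<\infty$, to a solution with $E(u(t))\le E(u_0)$. Iterating gives a maximal solution. If $T^*<\infty$ and $\liminf_{t\to T^*}U<\infty$, then \eqref{slowvar} bounds $u$ in $\cE$ up to $T^*$, and $u$ can be extended.
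\end{proof}

We shall apply the virial identity to regularizations of $u$. They belong to the set $\cA_K$ of functions $z\in H^2$ such that
\begin{equation}\label{class}
\|z\|_2^2\le M,\quad |U(z)-K|\le2,\quad \|\nabla z\|_2^2\le\frac{2K}{p+2}+K^{3/4},\quad\|z\|_{H^2}\le K^{1000}.
\end{equation}

\begin{prop}\label{regularize}
Let $u$ be a solution on $[t_0,t_1]$ with mass at most $M$, energy at most $E_0$, and $|U(u(t))-K|\le1$. There are a dyadic $N\in[K^{10},K^{1000}]$ and $z\in C^1([t_0,t_1];H^2)$ such that, for all $t$,
\begin{equation}\label{approx}
z(t)\in\cA_K,\qquad i\partial_tz=H_Nz-f(z)+r,\qquad\|r(t)\|_2\le1,
\end{equation}
and $\|z(t)-u(t)\|_2\le K^{-10}$.
\end{prop}

\begin{proof}
Take $\mu=K^{30}$ and $\mu^{32}\le N<2\mu^{32}$, and write $R=R_\infty$. By \eqref{resolvent}, $\|R_N-R\|\le C\mu^{-2}$. Set $z=R_NRu$. Using $HR=\mu(1-R)$ and $H_NR_N=\mu(1-R_N)$, we find that $z\in C^1(H^2)$ solves the equation in \eqref{approx} with
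$$
r=\mu(R_N-R)u+f(z)-R_NRf(u).
$$
Clearly $\|z\|_2\le\|u\|_2$, and $\|z\|_{H^2}\le C(\mu+N\log N)\le K^{1000}$. Since $\|(1-R)w\|_2\le\mu^{-1/2}\|w\|_\cE$, we have $\|z-u\|_2\le C(K/\mu)^{1/2}\le K^{-10}$. Moreover
\begin{align*}
\|z\|_{\cE_N}^2=\mu\langle(R_N-R_N^2)Ru,Ru\rangle&\le\langle HR^4u,u\rangle+C\mu^{-1}\\
&\le\|u\|_\cE^2+1\le\frac{2K}{p+2}+C .
\end{align*}
The bound on $\nabla z$ now follows from \eqref{kin} and $\|z\nabla Y_N\|_2\le C\ell$. Also $|U(z)-U(u)|\le CK^{5/2}\|z-u\|_2\le1$.

It remains to estimate $r$. Interpolation gives
$$
\|f(z)-f(u)\|_2\le CK^{p/2}\|z-u\|_2^{1/3}\|z-u\|_8^{2/3}\le CK^{5/2}\mu^{-1/6}.
$$
With $v=e^Yu$ we have $f(v)\in W^{1,3/2}\subset H^{1/4}$. Hence $e^Yf(u)=e^{-pY}f(v)$ has $H^{1/4}$ norm at most $CK^3$. For $L\sim\mu^{1/2}$, the function $w=e^{-Y}S_L(e^Yf(u))$ therefore satisfies
$$
\|(1-R)f(u)\|_2\le\|f(u)-w\|_2+\mu^{-1/2}\|w\|_\cE\le CK^3\mu^{-1/8}.
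$$
These bounds and $\|R_N-R\|\le C\mu^{-2}$ give $\|r\|_2\le1$.
\end{proof}

\section{A virial field with unbounded weight}

In this section and the next two, $2<p<1+\sqrt5$. Since
$$
p^2(4-p)-8=(p-2)(4+2p-p^2)>0,
$$
we can fix $\gamma\in(1/2,1)$ satisfying \eqref{gamma}. We then have
\begin{equation}\label{delta}
\delta:=\frac2{p+2}\big(p\beta^\gamma-2p^{-\gamma}\big)>0,\qquad\text{where }\beta=\frac{4-p}{2p}.
\end{equation}

We start in one dimension. Let $\rho\ge0$ be a Lipschitz function supported in $[-y_0,y_0]$, with $\int_\R\rho\le M$ and $|\rho'|\le2\sqrt{\rho G}$ for some nonnegative $G\in L^1\cap L^\infty(\R)$. For $a,b>0$, let $k_{a,b}$ be the tent function with support $[-a,b]$, vertex at $0$ and integral $1$. Set
$$
m(y)=\int_{-\infty}^y\rho,\qquad h(y)=\sup_{a,b>0}\int_\R k_{a,b}(s)\rho(y+s)\,ds,\qquad\bar h=\max(h,3),
$$
and $I=[-y_0-M,y_0+M]$. A tent is an average of normalized indicator functions of intervals containing $0$, so $\rho\le h\le\cM\rho$.

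\begin{prop}\label{oneD}
For $A\ge3$ one can associate with $\rho$ a Lipschitz function $X_A$ on $\R$ such that
\begin{equation}\label{XA}
0\le X_A\le\frac MA,\qquad X_A'=\mathbf 1_{\{h>A\}}+\frac\rho A\mathbf 1_{\{h\le A\}}\quad\text{a.e.},
\end{equation}
and, for any two such densities $\rho,\tilde\rho$,
\begin{equation}\label{firm}
A\|X_A-\tilde X_A\|_{L^2(I)}^2\le\int_I(X_A-\tilde X_A)(m-\tilde m).
\end{equation}
Let $\mathsf w(A)=(\log A)^\gamma$ and $X=\int_3^\infty X_A\,\mathsf w'(A)\,dA$. Then
\begin{equation}\label{Xbounds}
0\le X\le M,\qquad|X'-\mathsf w(\bar h)|\le2,\qquad|X''|\le4\big(\cM G/\bar h\big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\Phi(y)=\int_{-\infty}^ym-Ay^2/2$, let $\hat\Phi$ be its least concave majorant, and define $X_A=y+\hat\Phi'/A$. By Taylor's formula,
$$
\frac{b\,\Phi(y-a)+a\,\Phi(y+b)}{a+b}-\Phi(y)=\frac{ab}2\int_\R k_{a,b}(s)\big(\rho(y+s)-A\big)\,ds .
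$$
Hence $\hat\Phi(y)=\Phi(y)$ exactly when $h(y)\le A$. This is the case outside $I$ and at its endpoints, where $h\le1$. At such contact points $\hat\Phi'=\Phi'$, that is $X_A=m/A$. On each component of $\{h>A\}$, $\hat\Phi$ is affine. So $X_A$ is Lipschitz and nondecreasing, and \eqref{XA} holds.

Since $\tilde X_A'\le1$, and $X_A'=1$ wherever $\hat\Phi>\Phi$, an integration by parts gives
$$
\int_I(m-AX_A)(\tilde X_A-X_A)=\int_I(\hat\Phi-\Phi)(\tilde X_A'-X_A')\le0 .
$$
Adding the inequality with $\rho$ and $\tilde\rho$ exchanged yields \eqref{firm}.

From \eqref{XA} we obtain
$$
X'=\mathsf w(\bar h)-\mathsf w(3)+\rho\int_{\bar h}^\infty\frac{\mathsf w'(A)}A\,dA .
$$
As $0\le\mathsf w'(A)\le1/A$ and $\rho\le\bar h$, the first two bounds in \eqref{Xbounds} follow. For the third we argue as in \cite{Ki}. By Cauchy--Schwarz, each function $\big(\int_\R k_{a,b}(s)\rho(\cdot+s)\,ds\big)^{1/2}$ has derivative at most $\sqrt{\cM G}$ in absolute value. The same is then true of their supremum $\sqrt h$. Thus $|h'|$ and $|\rho'|$ are at most $2\sqrt{h\,\cM G}$. We conclude because $|X''|\le(|\bar h'|+|\rho'|)/\bar h$.
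\end{proof}

We pass to the torus. Fix $0\le\chi\in C_c^\infty(\R^2)$ with $\sum_{n\in\Z^2}\chi^2(\cdot+2\pi n)=1$, supported in $|x|\le y_0$. For $z\in H^2(\T^2)$ of mass at most $M$, put $\zeta=\chi z$. For $\theta\in\mathbb S^1$, put
$$
\rho_\theta(y)=\int_{x\cdot\theta=y}|\zeta|^2,\qquad G_\theta(y)=\int_{x\cdot\theta=y}|\nabla\zeta|^2 .
$$
Proposition \ref{oneD} applies and provides $m_\theta$, $h_\theta$, $X_{A,\theta}$ and $X_\theta$. With $d\theta$ the uniform probability measure, we define $\X=\X[z]$ as the periodization of the vector field
\begin{equation}\label{field}
\chi^2(x)\int_{\mathbb S^1}X_\theta(x\cdot\theta)\,\theta\,d\theta .
\end{equation}
If $\|\nabla z\|_2^2\le K$, then $\int_\R G_\theta\le CK$ and
\begin{equation}\label{marg}
\|h_\theta\|_\infty\le\|\rho_\theta\|_\infty\le\int_\R|\rho_\theta'|\le C\sqrt K .
\end{equation}
In this case \eqref{Xbounds} gives
\begin{equation}\label{Xlip}
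\|\X\|_\infty\le C,\qquad\|\nabla\X\|_\infty\le C\ell,\qquad\|z\X\|_{H^1}\le C\sqrt K .
\end{equation}

The next statement estimates the terms of the virial identity which do not involve the noise.

\begin{prop}\label{gain}
For $z\in\cA_K$ we have $\|\X\|_{H^2}\le C\sqrt{K\ell}$, and the quantity
$$
\mathcal V(z)=4\re\int\partial_k\X_l\,\partial_k\bar z\,\partial_lz+\int\nabla\dv\X\cdot\nabla|z|^2-\frac{2p}{p+2}\int|z|^{p+2}\dv\X
$$
satisfies $\mathcal V(z)\le-\delta K\ell^\gamma+CK\sqrt\ell$.
\end{prop}

\begin{proof}
In each of the three integrals, the terms where a derivative falls on the factor $\chi^2$ of \eqref{field} are $O(K)$. We only consider the other terms.

\smallskip
\noindent\emph{Second derivatives of $\X$.} By \eqref{class}, $\|G_\theta\|_\infty\le\int_\R|G_\theta'|\le K^{1001}$. The weak type inequality for $\cM$ gives
$$
\int_I\cM G_\theta\le|I|K+\int_K^{K^{1001}}\frac{CK}\lambda\,d\lambda\le CK\ell .
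$$
With \eqref{Xbounds} this proves the $H^2$ bound. Since $\rho_\theta\le\bar h_\theta$, it also gives
\begin{equation}\label{quantum}
\int_{\R^2}\chi^2|X_\theta''(x\cdot\theta)|\,|z||\nabla z|\le4\int_I\sqrt{\cM G_\theta}\,\Big(\int_{x\cdot\theta=y}\chi^2|\nabla z|^2\Big)^{1/2}dy\le CK\sqrt\ell .
\end{equation}

\smallskip
\noindent\emph{The kinetic term.} We claim that for $x$ in the support of $\chi$,
\begin{equation}\label{average}
\int_{\mathbb S^1}\bar h_\theta(x\cdot\theta)\,d\theta\le CK^{1/p}\ell .
\end{equation}
By \eqref{marg}, $\|\rho_\theta'\|_{L^2(\R)}\le CK^{3/4}$, so $\rho_\theta$ varies by at most $1$ on intervals of length $K^{-2}$. Up to an error $1$, only longer intervals need to be considered in $\cM\rho_\theta$. Therefore
$$
h_\theta(x\cdot\theta)\le1+2\int_{\R^2}\frac{|\zeta(x')|^2}{|(x-x')\cdot\theta|+K^{-2}}\,dx' .
$$
The average of the kernel over $\theta$ is at most $C\ell/|x-x'|$. Splitting at $|x-x'|=s$ and using H\"older's inequality, which is possible since $p>2$, we get
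$$
\int_{\R^2}\frac{|\zeta(x')|^2}{|x-x'|}\,dx'\le\frac Ms+CK^{\frac2{p+2}}s^{\frac{p-2}{p+2}} .
$$
The choice $s=K^{-1/p}$ proves \eqref{average}.

For a unit vector $\nu\in\mathbb C^2$, the measure $2|\theta\cdot\nu|^2d\theta$ is a probability measure bounded by $2\,d\theta$. The function $\mathsf w$ is increasing and concave. Jensen's inequality, \eqref{Xbounds} and \eqref{average} give
$$
2\int_{\mathbb S^1}X_\theta'(x\cdot\theta)|\theta\cdot\nu|^2\,d\theta\le\mathsf w(CK^{1/p}\ell)+2\le(\ell/p)^\gamma+C .
$$
By \eqref{class}, it follows that
\begin{equation}\label{kinetic}
4\re\int\partial_k\X_l\,\partial_k\bar z\,\partial_lz\le\frac{4K}{p+2}\,(\ell/p)^\gamma+CK .
\end{equation}

\smallskip
\noindent\emph{The potential term.} Let $A=K^\beta\ell^{-4}$, and let $\Omega_\theta=\{x\in\R^2:\rho_\theta(x\cdot\theta)\le A\}$. On the line $x\cdot\theta=y$ we have $|\zeta|^2\le2\sqrt{\rho_\theta G_\theta}$. Hence
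$$
\int_{\Omega_\theta}|\zeta|^{p+2}\le CA^{p/2}\int_\R\rho_\theta^{1-p/4}G_\theta^{p/4}\le CA^{p/2}K^{p/4}=CK\ell^{-2p}.
$$
Distinguishing the regions $\chi\ge1/\ell$ and $\chi<1/\ell$, we deduce
$$
\int_{\Omega_\theta}\chi^2|z|^{p+2}\le C\ell^pK\ell^{-2p}+CK\ell^{-2}\le CK\ell^{-2}.
$$
Outside $\Omega_\theta$ we have $X_\theta'\ge\mathsf w(A)-2\ge(\beta\ell)^\gamma-C$, and $X_\theta'\ge0$ everywhere. Therefore
\begin{equation}\label{potential}
\int|z|^{p+2}\dv\X\ge K(\beta\ell)^\gamma-CK .
\end{equation}
We conclude by \eqref{quantum}, \eqref{kinetic}, \eqref{potential} and \eqref{delta}.
\end{proof}

We end this section with the dependence of $\X$ on $z$. We write $j=2\im(\bar z\nabla z)$.

\begin{prop}\label{motion}
Let $z,\tilde z\in H^2$ have mass at most $M$, with $\|\nabla z\|_2^2\le K$. If $\psi$ is a vector field with $|\psi|\le|z||w|$, then
\begin{equation}\label{Xdiff}
\Big|\int(\X[z]-\X[\tilde z])\cdot\psi\Big|\le CK^{1/4}\|z-\tilde z\|_2\|w\|_2 .
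\end{equation}
If $z\in C^1(H^2)$ satisfies \eqref{approx}, then $t\mapsto\X[z(t)]$ is Lipschitz with values in $L^2$. For almost every $t$, and $\psi$ as above,
\begin{equation}\label{Xt}
\Big|\int\partial_t\X\cdot\psi\Big|\le CK\|w\|_2,\qquad\int\partial_t\X\cdot j\le CK .
\end{equation}
\end{prop}

\begin{proof}
Set $\psi_\theta(y)=\int_{x\cdot\theta=y}\chi^2\,\theta\cdot\psi$. Then
$$
\int\X\cdot\psi=\int_{\mathbb S^1}\int_IX_\theta\psi_\theta\,dy\,d\theta,\qquad\|\psi_\theta\|_{L^2(I)}\le CK^{1/4}\|w\|_2,
$$
where we used \eqref{marg}. By \eqref{firm}, $\|X_\theta-\tilde X_\theta\|_{L^2(I)}\le\|m_\theta-\tilde m_\theta\|_{L^2(I)}$. The right-hand side is at most $C\|z-\tilde z\|_2$, which proves \eqref{Xdiff}.

Under \eqref{approx} we have $\partial_t|z|^2+\dv j=2\im(\bar zr)$. Hence
$$
\partial_tm_\theta=-j_\theta+\sigma_\theta,\qquad\sigma_\theta(y)=\int_{x\cdot\theta<y}\big(\nabla\chi^2\cdot j+2\chi^2\im(\bar zr)\big),
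$$
with $\|j_\theta\|_{L^2(I)}\le CK^{3/4}$ and $|\sigma_\theta|\le C\sqrt K$. This gives the Lipschitz property and the first bound in \eqref{Xt}. Finally, let $d=X_{A,\theta}(t')-X_{A,\theta}(t)$. By \eqref{firm}, with norms and scalar products in $L^2(I)$,
$$
\Big\langle d,\int_t^{t'}j_\theta\Big\rangle\le\Big\langle d,\int_t^{t'}\sigma_\theta\Big\rangle-A\|d\|^2\le\frac{CK}A|t'-t|^2 .
$$
We integrate against $\mathsf w'(A)\,dA\,d\theta$, divide by $|t'-t|^2$ and let $t'\to t$.
\end{proof}

\section{The modified virial functional}

For dyadic $N\le K^{1001}$ we introduce the paraproduct
$$
T_Nw=\sum_{L\le N}b_L\,S_{L/16}w
$$
and the functional
$$
\cJ_N(z)=J(z)-4B_N(z),\quad J(z)=\int\X[z]\cdot j,\quad B_N(z)=\im\int z\,\X[z]\cdot\overline{T_Nz}.
$$
The spectrum of $b_LS_{L/16}w$ lies in $L/4\le|k|\le4L$, and $|S_{L/16}w|\le C\cM w$. The Littlewood--Paley inequality and \eqref{square} therefore give, for $1<q<\infty$,
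\begin{equation}\label{para}
\|T_Nw\|_q\le C\sqrt\ell\,\|w\|_q,\qquad\Big\|\sum_{L\le N}\partial_kb_L\,S_{L/16}w\Big\|_{H^{-1}}\le C\sqrt\ell\,\|w\|_2 .
\end{equation}
The triangle inequality gives, for $N\le N'\le K^{1001}$,
\begin{equation}\label{paracrude}
\|T_Nw\|_{H^{-1}}\le C\ell^{3/2}\|w\|_{H^{-1}},\qquad\|(T_{N'}-T_N)w\|_{H^{-1}}\le\frac{C\sqrt\ell}N\|w\|_2 .
\end{equation}

\begin{prop}\label{continuity}
Let $z,\tilde z\in H^2$ have mass at most $M$, with $\|\nabla z\|_2^2,\|\nabla\tilde z\|_2^2\le K$. For $N\le N'\le K^{1001}$,
$$
|\cJ_N(z)|\le C\sqrt K,\qquad|\cJ_N(z)-\cJ_N(\tilde z)|\le K\|z-\tilde z\|_2,\qquad|\cJ_N(z)-\cJ_{N'}(z)|\le\frac KN .
$$
\end{prop}

\begin{proof}
The first bound follows from \eqref{Xlip} and \eqref{para}, and the third from \eqref{Xlip} and \eqref{paracrude}. For the second, \eqref{Xdiff} shows that replacing $\X[z]$ by $\X[\tilde z]$ costs at most $CK^{3/4}\|z-\tilde z\|_2$. With $\X$ frozen, the variation is at most $C\sqrt K\|z-\tilde z\|_2$ by \eqref{Xlip} and \eqref{para}, after an integration by parts in the term containing $\nabla(z-\tilde z)$.
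\end{proof}

We can now prove the central estimate of the paper.

\begin{prop}\label{monotone}
Let $N\le K^{1000}$ and let $z\in C^1(H^2)$ satisfy \eqref{approx}. Then $\cJ_N(z(t))$ is Lipschitz in $t$ and, almost everywhere,
$$
\frac d{dt}\cJ_N(z)\le-\delta K\ell^\gamma+CK\sqrt\ell\le-3K .
$$
\end{prop}

\begin{proof}
We write $T=T_N$ and $a_L=S_{L/16}z$, and we denote by $\mathcal O$ any quantity bounded in absolute value by $CK\sqrt\ell$. H\"older's inequality and \eqref{class} give $\|z\|_4^2\le CK^{1/p}$. Since $p>2$, any quantity of size $\ell^CK^{1/2+1/p}$ is $\mathcal O$. The equation reads
$$
\partial_tz=i(\Delta z+F),\qquad F=(\xi_N-c_N-\Lambda)z+f(z)-r .
$$
We shall show that the same term
$$
\mathcal R=\re\sum_{L\le N}\int\X\cdot\Delta b_L\,\overline{a_L}\,z
$$
is the only large contribution of the noise to the derivatives of $J$ and of $B_N$.

\smallskip
\noindent\emph{First step: the derivative of $J$.} The usual virial computation gives
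\begin{align*}
\frac d{dt}J&=\int\partial_t\X\cdot j-2\re\int\overline{(\Delta z+F)}\,(2\X\cdot\nabla z+z\dv\X)\\
&=\int\partial_t\X\cdot j+\mathcal V(z)+2\int|z|^2\X\cdot\nabla\xi_N+\mathcal O .
\end{align*}
We have $\nabla\xi_N=\sum_{L\le N}\Delta b_L$ and $\|\Delta b_L\|_\infty\le CL^2\sqrt\ell$. For each $L$ we decompose
$$
|z|^2=2\re(\overline{a_L}z)+|z-a_L|^2-|a_L|^2 .
$$
The first term produces $4\mathcal R$. The second contributes at most
$$
C\sqrt\ell\sum_LL^2\|z-a_L\|_2^2\le C\sqrt\ell\,\|\nabla z\|_2^2=\mathcal O .
$$
For the third, the spectrum of $|a_L|^2\Delta b_L$ lies in $|k|\ge L/4$. By Proposition \ref{gain},
$$
\Big|\int|a_L|^2\X\cdot\Delta b_L\Big|\le C\|\X\|_{H^2}\sqrt\ell\,\|a_L\|_4^2\le C\ell K^{1/2+1/p},
$$
and there are $O(\ell)$ values of $L$. Using \eqref{Xt} and Proposition \ref{gain}, we obtain
\begin{equation}\label{dJ}
\frac d{dt}J\le-\delta K\ell^\gamma+4\mathcal R+CK\sqrt\ell .
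\end{equation}

\smallskip
\noindent\emph{Second step: the derivative of $B_N$.} We have
\begin{align*}
\frac d{dt}B_N={}&\im\int z\,\partial_t\X\cdot\overline{Tz}+\re\int\X\cdot\big(\overline{Tz}\,\Delta z-z\,\overline{T\Delta z}\big)\\
&+\re\int\X\cdot\big(\overline{Tz}\,F-z\,\overline{TF}\big)=I_1+I_2+I_3 .
\end{align*}
By \eqref{Xt} and \eqref{para}, $I_1=\mathcal O$. Integrating by parts,
$$
I_2=\re\int z\,\X\cdot\overline{(\Delta Tz-T\Delta z)}-\re\int\big(z\,\Delta\X+2\partial_kz\,\partial_k\X\big)\cdot\overline{Tz}.
$$
The last integral is at most $C\ell K^{1/2+1/p}+C\ell^{3/2}\sqrt K$. In the first one,
$$
\Delta Tz-T\Delta z=\sum_{L\le N}a_L\Delta b_L+2\sum_{L\le N}\partial_kb_L\,S_{L/16}\partial_kz .
$$
By \eqref{para} the second sum has $H^{-1}$ norm at most $C\sqrt{K\ell}$, and it is paired with $z\X$, whose $H^1$ norm is at most $C\sqrt K$. Hence $I_2=\mathcal R+\mathcal O$.

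In $I_3$ the constant $c_N+\Lambda$ cancels, and $r$ contributes $O(\sqrt\ell)$. By \eqref{para} with $q=p+2$ and $q=(p+2)/(p+1)$, the nonlinearity contributes at most
$$
C\sqrt\ell\,\|z\|_{p+2}\|f(z)\|_{\frac{p+2}{p+1}}=C\sqrt\ell\,U(z)=\mathcal O .
$$
Two terms containing $\xi_N=\Delta Y_N$ remain. Recall that $\|\nabla Y_N\|_\infty\le C\ell$. Writing $\xi_Nz=\dv(z\nabla Y_N)-\nabla Y_N\cdot\nabla z$ and using \eqref{para}, \eqref{paracrude}, we get
$$
\Big|\int z\,\X\cdot\overline{T(\xi_Nz)}\Big|\le C\ell^{5/2}\|z\X\|_{H^1}+C\ell^{3/2}\|\nabla z\|_2=\mathcal O .
$$
For the other term, write $Tz=z\nabla Y_N-\mathbf s$, where $\mathbf s=\sum_{L\le N}b_L(z-a_L)$. Since $\|z-a_L\|_2\le CL^{-1}\sqrt K$, \eqref{square} gives $\|\mathbf s\|_2\le C\ell^{3/2}$ and $\|\nabla\mathbf s\|_2\le C\ell^{3/2}\sqrt K$. Therefore
$$
\Big|\int\xi_Nz\,\X\cdot\bar{\mathbf s}\Big|\le\|\nabla Y_N\|_\infty\|\nabla(z\,\X\cdot\bar{\mathbf s})\|_1\le C\ell^{5/2}\sqrt K .
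$$
Finally, the identity $\Delta Y_N\,\partial_lY_N=\partial_k(\partial_kY_N\partial_lY_N)-\frac12\partial_l|\nabla Y_N|^2$ yields
$$
\Big|\int|z|^2\,\xi_N\,\X\cdot\nabla Y_N\Big|\le C\ell^2\|\nabla(|z|^2\X)\|_1\le C\ell^2\sqrt K .
$$
Thus $I_3=\mathcal O$ and $\frac d{dt}B_N=\mathcal R+\mathcal O$. Subtracting four times this identity from \eqref{dJ} gives the first inequality of the statement. The second holds for large $K$ because $\gamma>1/2$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{blowup}}

Let $u$ be as in Theorem \ref{main} and write $U(t)=U(u(t))$. We may assume that $U\ge K_*$ on $[0,T]$, since otherwise there is nothing to prove. We first show that
\begin{equation}\label{key}
\int_s^tU\le C\big(\sqrt{U(s)}+\sqrt{U(t)}\big),\qquad0\le s<t\le T .
\end{equation}
Define
$$
t_0=s,\qquad K_k=U(t_k),\qquad t_{k+1}=\min(t,t_k+K_k^{-8}).
$$
As $U$ is bounded on $[0,T]$, this sequence reaches $t$ in finitely many steps. By Proposition \ref{slow}, $|U-K_k|\le1$ on $[t_k,t_{k+1}]$. Let $N_k$ and $z_k$ be given by Proposition \ref{regularize} on this interval. By Proposition \ref{monotone},
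\begin{equation}\label{step}
\cJ_{N_k}(z_k(t_{k+1}))-\cJ_{N_k}(z_k(t_k))\le-3K_k(t_{k+1}-t_k).
\end{equation}
Suppose that $t_{k+1}<t$. At time $t_{k+1}$ both $z_k$ and $z_{k+1}$ are within $2K_k^{-10}$ of $u$ in $L^2$, and $N_k,N_{k+1}\ge K_k^{10}/2$. Proposition \ref{continuity} with $K=K_k$ gives
\begin{equation}\label{jump}
\big|\cJ_{N_{k+1}}(z_{k+1}(t_{k+1}))-\cJ_{N_k}(z_k(t_{k+1}))\big|\le6K_k^{-9}\le t_{k+1}-t_k .
\end{equation}
We sum \eqref{step} and \eqref{jump} over $k$, and bound the two endpoint terms by Proposition \ref{continuity}. This gives
$$
2\sum_kK_k(t_{k+1}-t_k)\le C\big(\sqrt{U(s)}+\sqrt{U(t)}\big),
$$
which implies \eqref{key}.

Now let $\Theta(\tau)=\int_{T/2-\tau}^{T/2+\tau}U$ for $0<\tau\le T/2$. By \eqref{key}, $\Theta'\ge c\,\Theta^2$. Integrating from $T/4$ to $T/2$ gives $\Theta(T/4)\le C/T$. Since $\Theta(T/4)\ge\frac T2\min U$, we get $\min U\le CT^{-2}$. Theorem \ref{main} is proved.

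To deduce Theorem \ref{blowup}, let $C$ be the constant of Theorem \ref{main} for $E_0=0$, and take $E_*=C$. If $E(u_0)\le-E_*$, then $U(t)\ge(p+2)|E(u_0)|\ge4|E(u_0)|$ on $[0,T^*)$. Thus $3|E(u_0)|\le CT^{-2}$ for every $T<T^*$. The divergence of $\|u(t)\|_\cE$ follows from Proposition \ref{slow}. \qed

\begin{remark}\label{uniform}
The proof applies, with the same constants, when $H$ and $\cE$ are replaced by $H_{N_*}$ and $\cE_{N_*}$ for a finite dyadic $N_*$. In Proposition \ref{regularize} one takes $R=R_{N_*}$ and replaces $N$ by $\min(N,N_*)$. In \eqref{jump}, either $N_k=N_{k+1}$ or both are still at least $K_k^{10}/2$. By \eqref{rate} and \eqref{formdiff}, the mass and the energy of the prepared data $e^{Y-Y_{N_*}}u_0$ converge to those of $u_0$. So if $\|u_0\|_2^2<M$ and $E(u_0)<-E_*$, the regularized solutions blow up for all large $N_*$, within a time bounded independently of $N_*$.
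\end{remark}

\section{Proof of Theorem \ref{cubic}}

Here $p=2$. We use Weinstein's inequality \cite{W},
$$
\|w\|_{L^4(\R^2)}^4\le\frac2{M_c}\|w\|_{L^2(\R^2)}^2\|\nabla w\|_{L^2(\R^2)}^2,
$$
and the identity $\frac12\int_{\R^2}|\nabla Q|^2=\frac14\int_{\R^2}Q^4$.

Given $\eta>0$, choose a finite smooth partition $\sum_k\chi_k^2=1$ of $\T^2$, subordinate to small discs on which $Y$ oscillates by at most $\eta$. With $v=e^Yu$,
$$
\|u\|_4^2\le\sum_k\|\chi_ku\|_4^2\le e^{4\eta}\Big(\frac2{M_c}\Big)^{1/2}\sum_k\|\chi_ku\|_2\|e^{-Y}\nabla(\chi_kv)\|_2 .
$$
We have $\sum_k|\nabla(\chi_kv)|^2=|\nabla v|^2+|v|^2\sum_k|\nabla\chi_k|^2$. By Cauchy--Schwarz and \eqref{kin},
$$
U(u)\le e^{8\eta}\frac2{M_c}\|u\|_2^2\big(\|u\|_\cE^2+C_\eta\|u\|_2\|u\|_\cE\big).
$$
If the mass is less than $M_c$ and $\eta$ is small, an upper bound on the energy therefore bounds $\|u\|_\cE$. With Proposition \ref{slow}, this proves the first assertion.

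For the second, let $0\le\chi_0\le1$ be a smooth cut-off supported in the unit disc and equal to $1$ near the origin. For large dyadic $\lambda$, set
$$
Q_\lambda(x)=\lambda Q(\lambda x)\chi_0(x),\qquad N=\lambda^{24},\qquad\phi_\lambda=(1-\lambda^{-2})\,e^{Y_N-Y}Q_\lambda .
$$
By \eqref{rate}, $\|Y_N-Y\|_\infty\le C\lambda^{-3}$, so $\phi_\lambda$ has mass less than $M_c$. Using \eqref{formdiff}, the exponential decay of $Q$ and $\nabla Q$, and $c_N\le C\log N$, we find
$$
E(\phi_\lambda)=\frac12\langle H_NQ_\lambda,Q_\lambda\rangle-\frac14U(Q_\lambda)+O(1)=-\frac12\Gamma_\lambda+O(\log\lambda),
$$
where $\Gamma_\lambda=\int\xi_NQ_\lambda^2$. This is a centered Gaussian variable with variance comparable to $\lambda^2$. Hence the event $\{\limsup_\lambda\Gamma_\lambda/\lambda\ge1\}$ has positive probability. Each fixed Fourier mode of $\xi$ contributes $O(1)$ to $\Gamma_\lambda$, so it is a tail event, and its probability is one. Thus $\liminf_\lambda E(\phi_\lambda)=-\infty$ almost surely. \qed

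\end{document}
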